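# Infinite-Temperature Heating in the Adiabatic Limit of Periodically-Driven Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where an infinitely slow ramp takes an interacting, periodically-driven (Floquet) spin system. Weinberg et al. argued, from Landau-Zener estimates and numerics on small systems, that photon resonances make slower ramps heat more. We prove that the heating occurs and is complete. The result covers any nearest-neighbour spin-1/2 Hamiltonian on a connected graph of bounded degree, at any driving frequency, once the driving fields contain an arbitrarily weak random periodic component. Almost surely no quasienergies cross, so a non-degenerate ground state is carried into a single Floquet eigenstate. Averaged over the random component, this state is within $\varepsilon$ of infinite temperature around all but $C\varepsilon^{-q}$ sites, with $C$ and $q$ independent of the system size. Densities of extensive observables converge in probability to their infinite-temperature values. For the Ising chain in a spatially uniform drive we prove the corresponding statement for the mean energy. The ramp time is sent to infinity before the volume, and no eigenstate thermalisation hypothesis is used.

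## 1. Introduction

The adiabatic theorem underlies both equilibrium thermodynamics and the preparation of many-body ground states. For gapped lattice systems it holds uniformly in the volume [1], so a slower ramp gives better control of the final state. Floquet engineering borrows this strategy: one starts in a static ground state and turns on a periodic drive gradually.

Weinberg et al. [2], building on work for few-level systems [3], developed Floquet adiabatic perturbation theory (FAPT) for such protocols. They concluded that in interacting systems it describes a low-energy state only within a window of ramp rates. Slower ramps resolve the avoided crossings opened by photon absorption, and the system heats. Their many-body evidence came from Ising chains of up to 18 spins. They also suggested, in analogy with Ref. [4], that many-body localised systems behave in the same way.

The window is now well understood. Ho and Abanin [5] showed that a ramped high-frequency drive is described by an effective static Hamiltonian down to rates exponentially small in the frequency, in line with the rigorous upper bounds on heating [6,7]. The regime below the window is less well understood. Hone, Ketzmerick and Kohn [8] argued that a single particle with an unbounded spectrum has no adiabatic limit, and that its quasienergy is conserved under very slow ramps. Resonances in ramped many-body systems were studied numerically in Ref. [9]. The expectation that the end point is at infinite temperature rests on the Floquet eigenstate thermalisation hypothesis (ETH) [10–12], which is unproved in general. Moreover, recent numerics suggest that non-integrable chains can have exact Floquet ground states that violate it [13].

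In this work we prove that infinitely slow ramps end at infinite temperature. The mechanism is simple. Quasienergies live on a circle, so if they cannot cross, each one can move by less than one drive quantum. By the Hellmann-Feynman theorem, the response of the followed state to the driving fields is then non-extensive. The equations of motion convert this into a statement about every local observable.

Several tools are borrowed. The non-crossing argument uses the codimension count of von Neumann and Wigner [14] and the idea that generic controls are non-singular [15]. Bounding responses by a variance is familiar from disordered magnets [16]. The separation of commutators by a rough drive is a variant of the Norris lemma [17,18], and we prove the version we need. The pinning of quasienergies is a many-body counterpart of the picture in Ref. [8].

The paper is organised as follows:

- Section 2 states the results, proves that the adiabatic limit exists in finite volume, and derives the general constraints on observables.
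- Section 3 applies these constraints to spins in local fields and to the uniformly driven Ising chain.
- Section 4 compares the result with the inverse-frequency expansion.
- Section 5 discusses consequences and limitations. Technical proofs are in the appendices.

## 2. The Adiabatic Limit of a Driven Spin System

### 2.1. Setup and Main Results.

We place $N\ge2$ spins-1/2 on a connected graph of degree at most $d$, write $D=2^N$, and set $\hbar=1$. The static Hamiltonian is

$$H_0=\sum_{\langle jj'\rangle}\sum_{a,a'}J^{aa'}_{jj'}\sigma^a_j\sigma^{a'}_{j'}+\sum_{j,a}h^a_j\sigma^a_j .\tag{1}$$

All coefficients are at most $J_+$ in modulus, and each bond has at least one coupling of modulus at least $J_->0$. The system may be clean or disordered, integrable or chaotic, gapped or gapless.

We add a drive of period $T=2\pi/\Omega$,

$$H(\lambda,t)=H_0+\lambda V(t),\qquad V(t)=\sum_b\big[f_b(t)+\delta\,G_b(t)\big]M_b .\tag{2}$$

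Here $k\ge0$ is a fixed integer, and the intended waveforms $f_b$ are any $T$-periodic functions with $C^{k+1}$ norm at most $F$. They are distorted, with arbitrarily small strength $\delta>0$, by

$$G_b(t)=\sum_{\ell\ge1}\ell^{-k-1}\big(\xi_{b\ell}\cos\ell\Omega t+\tilde\xi_{b\ell}\sin\ell\Omega t\big),\tag{3}$$

with independent standard Gaussian coefficients. These are drawn once, so the drive is exactly periodic. The $k$-th derivative of $G_b$ is a multiple of a periodic Brownian bridge. Hence $G_b$ is almost surely $C^k$, and its $C^k$ norm has finite moments of all orders.

We consider two couplings.

- **Local drive (L).** The $M_b$ are the $3N$ operators $\sigma^a_j$.
- **Uniform drive (U).** The $M_b$ are the three operators $S^a=\sum_j\sigma^a_j$, and $H_0$ is the open Ising chain

$$H_0=-J\sum_{j=1}^{N-1}\sigma^z_j\sigma^z_{j+1}-h^xS^x-h^zS^z-h'\sigma^z_1,\qquad J,h'\neq0 .\tag{4}$$

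With $f_x=-A_f\Omega\cos\Omega t$, case (U) is the non-integrable chain of Ref. [2], up to the distortion and the boundary. The boundary field removes the reflection symmetry.

The ramp is $\lambda(t)=\Lambda(t/\tau)$, where $\Lambda:[0,1]\to[0,1]$ is $C^2$, $\Lambda(0)=0$ and $\Lambda(1)=1$. The initial density matrix $\rho_{\rm in}$ is any function of $e^{-iH_0T}$. Outside a countable set of frequencies, no two distinct energies differ by a multiple of $\Omega$. Every function of $H_0$ then qualifies, including Gibbs states and the ground state (uniformly mixed if degenerate). We write $\rho_\tau$ for the state at the end of the ramp.

Let $U_\lambda(t)$ be the propagator at fixed $\lambda$. When $U_\lambda(T)$ has simple spectrum, let $\Pi_n(\lambda,t)$ be the projectors on the Floquet states at time $t$, labelled as in Sec. 2.2.

**Theorem 1.** *In both cases, almost surely $U_\lambda(T)$ has simple spectrum for every $\lambda>0$. There are probabilities $p_n$, independent of the drive realisation, such that almost surely*

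$$\|\rho_\tau-\rho_{\rm ad}(\tau)\|_1=O(1/\tau),\qquad \rho_{\rm ad}(t)=\sum_np_n\Pi_n(1,t).\tag{5}$$

*The implied constant depends on $N$ and on the realisation.*

Below, $\mathbb E$ is the average over the coefficients in Eq. (3). Constants $C$ may depend on $d,J_\pm,k,F,\Omega,\delta$ and on the range of the observables, but not on $N$.

**Theorem 2.** *Consider case (L) and fix a radius $R$.*

*(a) There are $C$ and $q$ such that, for all $N$ and all $\varepsilon\in(0,1]$, all but at most $C\varepsilon^{-q}$ sites $j$ have the following property. Every Pauli string $P\neq1$ supported within distance $R$ of $j$ satisfies*

$$\sup_t\big|\mathbb E\,{\rm tr}\,\rho_{\rm ad}(t)P\big|\le\varepsilon .$$

*(b) Let $A=\sum_jA_j$, where $A_j$ is non-random, Hermitian, traceless, of norm at most one, and supported within distance $R$ of $j$. Then*

$$\lim_{N\to\infty}\sup_t\mathbb E\,{\rm tr}\,\rho_{\rm ad}(t)\,(A/N)^2=0 .$$

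**Theorem 3.** *In case (U), $\;\lim_{N\to\infty}\sup_t N^{-1}\big|\mathbb E\,{\rm tr}\,\rho_{\rm ad}(t)H_0\big|=0$.*

Since $H_0$ is traceless, zero is its infinite-temperature value. By Eq. (5) and dominated convergence, both theorems apply to $\rho_\tau$ as $\tau\to\infty$. In case (L), for example,

$$\lim_{N\to\infty}\limsup_{\tau\to\infty}\mathbb E\,{\rm tr}\,\rho_\tau\,(H_0/N)^2=0 .$$

The ground-state energy, by contrast, is at most $-J_-(N-1)/2d$. To see this, take a maximal set of disjoint bonds. Put each in the state $(1\mp\sigma^a_j\sigma^{a'}_{j'})/4$ that opposes its largest coupling, and leave the other spins maximally mixed.

### 2.2. Ordered Quasienergies.

All our Hamiltonians are traceless, so $U=U_\lambda(T)\in SU(D)$. List, with multiplicity and in increasing order, all real $\epsilon$ for which $e^{-i\epsilon T}$ is an eigenvalue of $U$. The sum of any $D$ consecutive entries is a multiple of $\Omega$. It increases by $\Omega$ when the block is shifted by one place. Exactly one block therefore satisfies

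$$\epsilon_1\le\epsilon_2\le\dots\le\epsilon_D\le\epsilon_1+\Omega,\qquad\sum_n\epsilon_n=0 .$$

This is the standard parametrisation of conjugacy classes of $SU(D)$, and it defines our labels. By uniqueness and compactness, each $\epsilon_n$ is continuous in $U$. Writing $D\epsilon_n=\sum_{n'}(\epsilon_n-\epsilon_{n'})$ gives

$$-\frac{D-n}{D}\,\Omega\le\epsilon_n\le\frac{n-1}{D}\,\Omega .\tag{6}$$

Thus each labelled quasienergy stays in a fixed interval of length less than $\Omega$, whatever is done to the Hamiltonian.

For a simple level, first-order perturbation theory gives the Hellmann-Feynman formula

$$\partial_\mu\epsilon_n=\overline{{\rm tr}\,\Pi_n\,\partial_\mu H},\tag{7}$$

where $\mu$ is any parameter at fixed $\Omega$ and the bar is the period average. Once crossings are excluded, Eqs. (6) and (7) give a sum rule for the Floquet generalised force:

$$\Big|\int_{\lambda_1}^{\lambda_2}d\lambda\;\overline{{\rm tr}\,\Pi_n(\lambda,t)V(t)}\Big|<\Omega .$$

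The operator $V$ is extensive, but the right-hand side does not grow with $N$.

### 2.3. Absence of Level Crossings.

We use two facts. First, in both cases $H_0$ and the $M_b$ generate the Lie algebra $su(D)$ (Appendix B). Second, the drive is rough enough to separate the terms of the Heisenberg equation (Appendix A):

**Lemma 1.** *Almost surely, the following holds for all $\lambda>0$ and all Hermitian $Q$ and $A$. Put $y_A(t)={\rm tr}\,[U_\lambda(t)QU_\lambda(t)^\dagger A]$ for $0\le t\le T$. If $y_A$ is constant, then $y_{i[H_0,A]}$ and all $y_{i[M_b,A]}$ vanish identically.*

*Proof of Theorem 1.* Work on the event of Lemma 1 and fix $\lambda>0$. We have

$$U_\lambda(T)^\dagger\frac{\partial U_\lambda(T)}{\partial\xi_{b\ell}}=-i\lambda\delta\,\ell^{-k-1}\int_0^T\!dt\,\cos(\ell\Omega t)\,U_\lambda(t)^\dagger M_bU_\lambda(t),$$

and the same with a sine for $\tilde\xi_{b\ell}$. We claim that these matrices span $su(D)$.

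Let $Q$ be traceless, Hermitian and orthogonal to all of them. Then all non-zero harmonics of $y_{M_b}$ vanish, so each $y_{M_b}$ is constant. By Lemma 1, the space of traceless Hermitian $A$ with $y_A\equiv0$ contains every $i[M_b,M_{b'}]$. It is also invariant under commutation with $H_0$ and the $M_b$. It is therefore a non-zero ideal of the simple algebra $su(D)$, and so it is the whole algebra. Hence $Q=0$, which proves the claim.

Now fix $L$ and fix all coefficients with $\ell>L$. Consider the open set of points $(\lambda,\xi_{\le L},\tilde\xi_{\le L})$ at which the derivatives with $\ell\le L$ already span $su(D)$. On this set the map to $U_\lambda(T)$ is a submersion. The unitaries with a repeated eigenvalue form a finite union of submanifolds of codimension at least three [14], and so do their preimages. Projecting out the single variable $\lambda$ leaves a null set of coefficients.

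By the claim, almost surely every $\lambda>0$ belongs to such an open set for some $L$. Fubini's theorem and a union over $L$ show that almost surely there is no crossing at any $\lambda>0$.

Let $p_n$ be the eigenvalue of $\rho_{\rm in}$ on the eigenspace of $e^{-iH_0T}$ with eigenvalue $e^{-i\epsilon_n(0)T}$. It does not depend on the drive. Equation (5) now follows from the finite-dimensional adiabatic theorem in Appendix C. ∎

### 2.4. Observables.

Fix $\kappa\in(0,1/2]$ and split the distortion into independent copies of Eq. (3):

$$G_b=\sqrt{1-\kappa^2}\,G_b'+\kappa\,G_b''.$$

Averaging over the small part defines the state

$$\omega_t(A)=\mathbb E\big[{\rm tr}\,\rho_{\rm ad}(t)A\,\big|\,G'\big].$$

We use $G''$ to probe the response, and $G'$ to separate commutators. Constants $C$ never depend on $\kappa$. We measure the micromotion of an observable by

$$a(A)^2=\mathbb E\sum_{\ell\ge1}\ell^{-2k-2}\,\Big|\overline{e^{-i\ell\Omega t}\omega_t(A)}\Big|^2 .$$

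**Lemma 2.** *The total micromotion of the driven operators is bounded independently of $N$:*

$$\sum_ba(M_b)^2\le\frac{\Omega^2}{4\delta^2\kappa^2}.\tag{8}$$

*Proof.* Put $\epsilon=\sum_np_n\epsilon_n$ at $\lambda=1$. The weights are not random. By Eq. (6), $\epsilon$ takes values in an interval of length less than $\Omega$, so its variance conditional on $G'$ is at most $\Omega^2/4$.

Regard $\epsilon$ as a function of one coefficient $\xi''_{b\ell}$. The discriminant of $U_1(T)$ is analytic in this coefficient. By Theorem 1 it is not identically zero, for almost all values of the other coefficients. So $\epsilon$ is continuous and, off a discrete set, has the bounded derivative (7). Gaussian integration by parts gives

$$\mathbb E[\xi''_{b\ell}\,\epsilon\,|\,G']=\kappa\delta\,\ell^{-k-1}\,\overline{\cos(\ell\Omega t)\,\omega_t(M_b)},$$

and likewise for the sine coefficients. The Gaussian coefficients are orthonormal and centred. By Bessel's inequality, the squares of these quantities sum to at most $\Omega^2/4$. Averaging over $G'$ gives Eq. (8). ∎

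*Local observables.* In case (L), call a non-random Hermitian operator *local* if it has bounded norm and is supported in a ball of bounded radius. In case (U), call it local if it is $1/N$ times a sum of such operators, one per site. In each case the class is closed under $i[H_0,\cdot]$ and $i[M_b,\cdot]$. Each member commutes with all but a bounded number of the $M_b$.

The state $\rho_{\rm ad}(t)$ is periodic and evolves under $H(1,t)$. For local $A$, the $C^{k+1}$ norm of ${\rm tr}\,\rho_{\rm ad}(t)A$ is therefore bounded by a polynomial in the $C^k$ norms of boundedly many $G_b$. Consequently the $C^{k+1}$ norm of $\omega_t(A)$ has moments bounded uniformly in $N$ and $\kappa$.

We say that

- $A$ is *$\eta$-frozen* if $\sup_{t,u}\mathbb E|\omega_t(A)-\omega_u(A)|\le\eta$;
- $A$ is *$\eta$-null* if $\sup_t\mathbb E|\omega_t(A)|\le\eta$.

An $\eta$-null operator is $2\eta$-frozen, and it satisfies $|\mathbb E\,{\rm tr}\,\rho_{\rm ad}(t)A|\le\eta$.

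**Lemma 3.** *If $A$ is local and $a(A)\le\kappa^{2k+4}$, then $A$ is $C\kappa$-frozen.*

*Proof.* The oscillation of $\omega_t(A)$ is at most four times the sum of the moduli of its harmonics with $\ell\ge1$. Split the sum at $\ell=L$ and apply the Cauchy-Schwarz inequality to both parts. The first has expectation at most $L^{k+3/2}a(A)$. The second has expectation at most $L^{-1/2}\Omega^{-1}\mathbb E\sup_t|\dot\omega_t(A)|$. Take $L=\lceil\kappa^{-2}\rceil$. ∎

**Lemma 4.** *If $A$ is local and $\eta$-frozen with $\eta\ge\kappa$, then $i[H_0,A]$ and all $i[M_b,A]$ are $C\eta^\gamma$-null, where $\gamma=1/(8k+16)$.*

This quantitative version of Lemma 1 is proved in Appendix A.

## 3. Many-Body Examples.

### 3.1. Interacting Spins in Local Periodic Fields.

*Proof of Theorem 2(a).* Call a site $j$ good if $a(\sigma^z_j)\le\kappa^{2k+4}$. By Lemma 2, at most $C\kappa^{-4k-10}$ sites are not good. At a good site, $\sigma^z_j$ is $C\kappa$-frozen by Lemma 3. Lemma 4 with $M_b=\sigma^y_j$ then shows that $\sigma^x_j$ is $C\kappa^\gamma$-null.

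By Appendix B, every Pauli string $P\ne1$ within distance $R$ of $j$ is a linear combination of nested commutators of $H_0$ and the $M_b$ with $\sigma^x_j$. The number of terms, their lengths and their coefficients are bounded independently of $N$ and $j$. Repeated use of Lemma 4 shows that $P$ is $C\kappa^{\gamma'}$-null, with $\gamma'>0$ depending only on $k$, $d$ and $R$.

We may take $C\ge2$ and $\gamma'\le1$, and choose $\kappa=(\varepsilon/C)^{1/\gamma'}$. This proves (a) with $q=(4k+10)/\gamma'$. ∎

If $H_0$ and the $f_b$ are translation invariant on a torus, all sites are equivalent. Part (a) then gives $|\mathbb E\,{\rm tr}\,\rho_{\rm ad}(t)P|\le CN^{-1/q}$ for every Pauli string $P\neq1$ of bounded range.

*Proof of Theorem 2(b).* Fix an integer $L\le N$. Choose a maximal set of centres at mutual distances greater than $2L$, and assign every site to a nearest centre. Each resulting cell $\mathcal C$ contains the ball of radius $L$ about its centre, so it has at least $L$ sites. It also lies within distance $2L$ of that centre.

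Put $A_{\mathcal C}=|\mathcal C|^{-1}\sum_{j\in\mathcal C}A_j$. Operator convexity of the square gives

$$(A/N)^2\le\sum_{\mathcal C}\frac{|\mathcal C|}{N}A_{\mathcal C}^2 .$$

Traceless operators with disjoint supports are orthogonal, so $D^{-1}{\rm tr}A_{\mathcal C}^2\le C_R/L$. Expand $A_{\mathcal C}^2$ in Pauli strings and apply part (a) with radius $2L+R$. The exceptional cells have $\|A_{\mathcal C}\|\le1$ and bounded size. We obtain

$$\mathbb E\,{\rm tr}\,\rho_{\rm ad}(t)(A/N)^2\le\frac{C_R}{L}+C_{L,R}\Big(\varepsilon+\frac{\varepsilon^{-q}}{N}\Big),$$

where $q$ depends on $L$ and $R$. Let $N\to\infty$, then $\varepsilon\to0$, then $L\to\infty$. ∎

### 3.2. The Ising Chain in a Uniform Periodic Field.

One might suspect that the heating is caused by the spatial randomness of the drive. Theorem 3 shows that it is not needed.

*Proof of Theorem 3.* Call a local operator $A$ *negligible* if

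$$\lim_{\kappa\to0}\limsup_{N\to\infty}\sup_t\mathbb E|\omega_t(A)|=0 .$$

The negligible operators form a linear space, which contains those of norm $O(1/N)$. By Lemma 4 this space is invariant under commutation with $H_0$ and the $S^a$. Commutation with the boundary field gives a term of norm $O(1/N)$. The space is thus invariant under

$$\mathcal X=\tfrac i2[S^x,\,\cdot\,],\qquad\mathcal K=\tfrac i2\Big[\sum_j\sigma^z_j\sigma^z_{j+1},\,\cdot\,\Big].$$

Lemma 2 gives $a(S^a/N)\le\Omega/(2\delta\kappa N)$. By Lemma 3, each $S^a/N$ is $C\kappa$-frozen for large $N$. The three components are commutators of one another, so Lemma 4 makes them all negligible.

It remains to treat the interaction energy. We use the generators of the Onsager algebra [19]. For $r\ge1$ put

$$[aa']_r=\frac1N\sum_{j=1}^{N-r}\sigma^a_j\,\sigma^x_{j+1}\cdots\sigma^x_{j+r-1}\,\sigma^{a'}_{j+r},$$

and define $Z_r=[zz]_r$, $Y_r=[yy]_r$ and $W_r=[yz]_r+[zy]_r$. Also set $Y_0=-S^x/N$ and $W_0=0$. Only the bonds at the ends of a string fail to commute with it. Up to boundary terms of norm $O(1/N)$, one finds for $r\ge1$

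$$\begin{aligned}\mathcal KY_{r-1}&=W_r, & \mathcal KZ_r&=-W_{r-1},\\ \mathcal XW_r&=2(Y_r-Z_r), & \mathcal KW_r&=2(Z_{r+1}-Y_{r-1}).\end{aligned}$$

Since $Y_0$ is negligible, so is $W_1$. The identity $\mathcal K\mathcal XW_r=2(W_{r+1}+W_{r-1})$ then makes every $W_r$ negligible. The second line shows that $Y_r-Z_r$ and $Z_{r+2}-Y_r$ are negligible, and hence so is $Z_{r+2}-Z_r$.

For each $m$, the operator $Z_1$ therefore differs by a negligible operator from

$$\frac1m\,(Z_1+Z_3+\dots+Z_{2m-1}).$$

For a fixed left end $j$, the strings in this sum anticommute pairwise and square to one. The average thus has norm at most $m^{-1/2}$. Since $m$ is arbitrary, $Z_1$ is negligible.

Finally, $H_0/N=-JZ_1-(h^xS^x+h^zS^z)/N+O(1/N)$ is negligible. The quantity $\mathbb E\,{\rm tr}\,\rho_{\rm ad}(t)H_0$ does not depend on $\kappa$, and the theorem follows. ∎

## 4. The Adiabatic Limit and the Inverse-Frequency Expansion.

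Theorems 2 and 3 hold at arbitrarily high frequency, where moderately slow ramps produce almost no heating. The latter fact is known [5–7]. We include a short proof that covers our unbounded Gaussian drives, so that both regimes are established for the same model.

**Proposition.** *Let each $f_b$ be a zero-mean function of $\Omega t$ that is otherwise independent of $\Omega$. For every $m\ge1$ there is $C_m$, independent of $N$, $\tau$ and $\Omega\ge1$, such that*

$$N^{-1}\,\mathbb E\,\big|{\rm tr}(\rho_\tau-\rho_{\rm in})H_0\big|\le C_m\big(\Omega^{-1}+\tau\,\Omega^{-m}\big).\tag{9}$$

*Proof.* Fix $N$, $\lambda$ and the realisation, and put $\theta=\Omega t$. For large $\Omega$, the Floquet Hamiltonian for the period starting at $t$ has a convergent Magnus series $\sum_{r\ge0}\Omega^{-r}Q_r(\lambda,\theta)$ [20]. Here $Q_0=H_0$, and $Q_r$ is a finite combination of integrals of $r$-fold commutators of $H$.

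The Floquet Hamiltonian is annihilated by $\partial_t+i[H,\cdot]$. Matching powers of $\Omega$ gives the $\Omega$-independent identities $\partial_\theta Q_{r+1}+i[H,Q_r]=0$. For any $\Omega$, the truncation $Q=\sum_{r\le m}\Omega^{-r}Q_r$ therefore obeys, along the ramp,

$$\frac{d}{dt}\langle Q\rangle=\Omega^{-m}\big\langle i[H,Q_m]\big\rangle+\dot\lambda\,\langle\partial_\lambda Q\rangle .$$

Each of $[H,Q_m]$, $\Omega\,\partial_\lambda Q$ and $\Omega(Q-H_0)$ is a sum of $O(N)$ terms. Every term is bounded by a polynomial in boundedly many $\sup_t|G_b|$. Integrating over the ramp and taking the expectation gives Eq. (9). ∎

For a ramp lasting any fixed power of $\Omega$, the absorbed energy density thus tends to zero as $\Omega\to\infty$, uniformly in $N$. Sending first $\tau\to\infty$ and then $N\to\infty$ gives instead the full difference between the ground state and infinite temperature. This holds at every fixed frequency outside the countable set of Sec. 2.1.

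## 5. Discussion and Outlook.

We have proved the heating under ultra-slow ramps that was proposed in Ref. [2], and identified its end point. The proof uses only the ordering of levels on a circle and the equations of motion. For this reason it applies equally to chaotic and to strongly disordered Hamiltonians. In a localised system a single eigenstate may keep locally polarised spins. This is why Theorem 2(a) averages over the drive, whereas Theorem 2(b) shows that macroscopic densities are thermal in typical realisations.

Three consequences bear directly on FAPT.

- Its assumption of non-degenerate Floquet levels holds almost surely in finite volume, at every non-zero amplitude.
- In case (L), the adiabatic continuation of the static ground state is locally at infinite temperature, so it cannot serve as a definition of the Floquet ground state. This does not exclude low-energy Floquet eigenstates such as those reported in Ref. [13]. It shows that an infinitely slow ramp typically does not reach them.
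- For a non-degenerate initial ground state, Eq. (5) forces the Floquet diagonal entropy to zero as $\tau\to\infty$ at fixed $N$. In our models, a rise of this entropy at slow rates must eventually reverse, although the energy stays high.

The results have definite limits. We send $\tau\to\infty$ before $N\to\infty$ and give no estimate of the crossover time. The constants deteriorate as $\delta\to0$ or $\Omega\to\infty$. The distortion can be arbitrarily weak and of any finite smoothness, but strictly monochromatic drives are not covered. For the uniform drive we control the mean energy and magnetisation, not their fluctuations. Removing these restrictions, and in particular taking the thermodynamic limit first, is left open.

## Appendix A. Separation of Commutators by the Drive.

*The basic estimate.* Fix a smooth function $\varphi$ with compact support in $(0,1)$, $\int\varphi=0$ and $\int\varphi^2=1$. Select $m$ of the waveforms $G_b$ and an interval $I=[t,t+mh]$ with $mh\le T$. For $\nu=1,\dots,m$ put

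$$\varphi_\nu(u)=h^{-1/2}\varphi\Big(\frac{u-t}{h}-\nu+1\Big),\qquad\Gamma_{\nu b}=\frac{1}{\Omega^{k+1}\sqrt{T/2}}\int\varphi_\nu^{(k+1)}(u)\,G_b(u)\,du .$$

The $\varphi_\nu$ are orthonormal and have zero mean. By Eq. (3) and Parseval's identity, the $\Gamma_{\nu b}$ are independent standard Gaussians.

Let $s(t,h)$ be the smallest singular value of the $m\times m$ matrix $\Gamma$. If $s\le x$, some column is within $\sqrt m\,x$ of the span of the others. Each such distance is the modulus of a standard Gaussian. Hence

$$\mathbb P\big(s(t,h)\le x\big)\le m^{3/2}x .\tag{A.1}$$

Suppose now that, on $I$,

$$\dot Y=w+\alpha\sum_bG_b\,y_b+\mathcal E,\qquad\alpha>0 .$$

Let $K\ge1$ bound the $C^{k+1}$ norms of $w$ and the $y_b$, and the $C^k$ norms of the $G_b$. We claim that the vector $y=(y_b)$ satisfies

$$\alpha\,s(t,h)\,|y(t)|\le C\Big[h^{-k-\frac52}\!\int_I|Y(u)-Y(t)|\,du+h^{-k-\frac12}\sup_I|\mathcal E|+(1+\alpha)K^2h^{\frac12}\Big],\tag{A.2}$$

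where $C$ depends only on $m$, $k$, $\Omega$ and $\varphi$. The estimate is deterministic, so $y$ may depend on $G$ in any way.

To prove it, integrate the equation against $\varphi_\nu^{(k+1)}$. This function annihilates polynomials of degree at most $k$ and has $L^1$ norm $Ch^{-k-1/2}$. The contributions are as follows.

- The term $\dot Y$, after one integration by parts, is bounded by the first term of (A.2).
- The term $\mathcal E$ is bounded by the second.
- The function $w$ is within $CKh^{k+1}$ of a polynomial of degree $k$ on $I$, and contributes at most $CKh^{1/2}$.
- The $k$-th derivative of $G_b(u)[y_b(u)-y_b(t)]$ equals $G_b^{(k)}(u)[y_b(u)-y_b(t)]$ plus a function with Lipschitz constant $CK^2$. It thus varies by at most $CK^2h$ on $I$, and this product contributes at most $C\alpha K^2h^{1/2}$.

What remains is $\alpha\,\Omega^{k+1}\sqrt{T/2}\sum_b\Gamma_{\nu b}\,y_b(t)$. This proves (A.2).

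*Proof of Lemma 1.* Include all the waveforms in $\Gamma$. By (A.1) and the Borel-Cantelli lemma, almost surely, for every rational $t\in(0,T)$ we have $s(t,h)>h^{1/4}$ for all sufficiently small dyadic $h$. This event does not involve $\lambda$, $Q$ or $A$.

The Heisenberg equation for $Y=y_A$ has the form above, with

$$y_b=y_{i[M_b,A]},\qquad w=y_{i[H_0,A]}+\lambda\sum_bf_by_b,\qquad\alpha=\lambda\delta,\qquad\mathcal E=0 .$$

These functions are $C^{k+1}$ because $H$ is $C^k$. If $Y$ is constant, (A.2) gives $|y(t)|=O(h^{1/4})$. So every $y_b$ vanishes at rational times, and by continuity at all times. The equation then gives $y_{i[H_0,A]}=0$. ∎

*Proof of Lemma 4.* We may assume that $\eta$ is small, since otherwise the claim follows by enlarging $C$. Keep only the boundedly many $b$ with $[M_b,A]\ne0$. Put $y_b(t)=\omega_t(i[M_b,A])$ and $\alpha=\delta\sqrt{1-\kappa^2}\in[\delta/2,\delta]$. Taking the conditional expectation of the Heisenberg equation gives

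$$\dot\omega_t(A)=\omega_t(i[H_0,A])+\sum_b(f_b+\alpha G_b')\,y_b+\mathcal E,\tag{A.3}$$

where

$$\mathcal E(t)=\delta\kappa\sum_b\mathbb E\big[G_b''(t)\,{\rm tr}\,\rho_{\rm ad}(t)\,i[M_b,A]\,\big|\,G'\big].$$

Since $G''$ is independent of $G'$, we have $|\mathcal E|\le C\kappa$.

Apply (A.2) with $G'$ in place of $G$. By Sec. 2.4, $K$ has bounded moments. On the event $s(t,h)\le h^{1/4}$ use instead $|y|\le C$ and (A.1). The result is

$$\mathbb E|y(t)|\le Ch^{1/4}+Ch^{-1/4}\big(h^{-k-3/2}\eta+h^{-k-1/2}\kappa+h^{1/2}\big).$$

The choice $h=\eta^{1/(k+2)}$ gives $\mathbb E|y(t)|\le C\eta^{2\gamma}$. This proves the claim for $i[M_b,A]$.

Since $y_b$ is bounded, the Cauchy-Schwarz inequality gives $\mathbb E|(f_b+\alpha G_b')y_b|\le C\eta^\gamma$. Now average (A.3) over $[t,t+\sqrt\eta]$. The left-hand side has expected modulus at most $\sqrt\eta$. Replacing the average of $\omega_u(i[H_0,A])$ by its value at $t$ costs $C\sqrt\eta$ in expectation. Therefore

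$$\mathbb E\big|\omega_t(i[H_0,A])\big|\le C\big(\sqrt\eta+\eta^\gamma+\kappa\big)\le C\eta^\gamma .\qquad∎$$

## Appendix B. The Algebra Generated by the Drive.

*Case (L).* Let $\mathcal D^a_j=\frac i2[\sigma^a_j,\cdot\,]$. For $c\neq a$, the map $\mathcal D^a_j\mathcal D^c_j$ sends $\sigma^a_j$ to $\sigma^c_j$. It annihilates the identity and the other two Pauli matrices at $j$. On a bond, with $c\neq a$ and $c'\neq a'$, we thus have

$$\mathcal D^a_j\mathcal D^c_j\,\mathcal D^{a'}_{j'}\mathcal D^{c'}_{j'}H_0=J^{aa'}_{jj'}\,\sigma^c_j\sigma^{c'}_{j'} .$$

Choose $a,a'$ with $|J^{aa'}_{jj'}|\ge J_-$. At most two more applications of $\mathcal D$ give any two-site Pauli operator on the bond.

If two Pauli strings $Q$ and $P$ anticommute, then $\frac i2[Q,P]$ is again a Pauli string, up to sign. This gives two moves.

- With $Q$ on one site, any non-identity letter of $P$ can be changed into any other.
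- Suppose $P$ has a non-identity letter at $j$. Take $Q=\sigma^a_j\sigma^c_{j'}$ on a bond, with $\sigma^a$ different from that letter. This switches the letter at $j'$ between $1$ and $\sigma^c$, and leaves a non-identity letter at $j$.

To reach a given string $P\ne1$ in a ball, start from $\sigma^x$ at the centre and fill the ball. Then empty the unwanted sites in decreasing order of their distance, within the ball, from the support of $P$. Each such site still has an occupied neighbour when it is emptied. Finally adjust the letters.

The number of moves is bounded in terms of $R$ and $d$. By the Jacobi identity, each move is a linear combination of boundedly many commutations with $H_0$ and the $M_b$, with coefficients bounded in terms of $J_-$. This is the statement used in Sec. 3.1. Taking the ball to be the whole graph shows that the generated algebra is $su(D)$.

*Case (U).* Universality of globally controlled chains with broken reflection symmetry was established in Ref. [21]. For Eq. (4) there is a short direct argument.

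The generated algebra $\mathfrak g$ is invariant under global rotations and contains $JK_1+h'\sigma^z_1$, where $K_j=\sum_{j'\ge j}\sigma^z_{j'}\sigma^z_{j'+1}$. A rotation by $\pi$ about $x$ reverses only the second term. So $\mathfrak g$ contains $K_1$ and all $\sigma^a_1$.

Suppose $\mathfrak g$ contains $K_j$ and all $\sigma^a_j$, with $j<N$. It then contains $(\mathcal D^x_j)^2K_j=-\sigma^z_j\sigma^z_{j+1}$, and hence $K_{j+1}$. Global rotations and rotations at $j$ give $\sigma^x_j\sigma^x_{j+1}$ and $\sigma^x_j\sigma^y_{j+1}$. Their commutator is $2i\sigma^z_{j+1}$, and global rotations give all $\sigma^a_{j+1}$. By induction $\mathfrak g$ contains every one-site operator, and case (L) applies.

## Appendix C. Adiabatic Following at Fixed Size.

We adapt the standard proof of the adiabatic theorem [22]. Fix a realisation without crossings at $\lambda>0$. Group together the labels that share an eigenvalue at $\lambda=0$. The eigenvalues in one group stay distinct from all others for $0\le\lambda\le1$. The spectral projector $\Pi(\lambda)$ of the group is therefore smooth in $\lambda$.

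Put $\Pi(\lambda,t)=U_\lambda(t)\Pi(\lambda)U_\lambda(t)^\dagger$. It is $T$-periodic and satisfies $\partial_t\Pi+i[H,\Pi]=0$. We look for a periodic solution of

$$\partial_tX+i[H,X]=\partial_\lambda\Pi .$$

The solution with initial value $X_0$ is periodic exactly when

$$U_\lambda(T)^\dagger X_0U_\lambda(T)-X_0=\int_0^T\!dt\;U_\lambda(t)^\dagger\,\partial_\lambda\Pi(\lambda,t)\,U_\lambda(t).$$

The right-hand side is block off-diagonal with respect to $\Pi(\lambda)$, because the derivative of a projector is off-diagonal. On such matrices the left-hand side is an invertible map, since the two blocks have disjoint spectra. So $X$ exists and is smooth in $\lambda$.

Let $\mathcal U(t)$ be the propagator of the ramp. Then

$$\frac{d}{dt}\,\mathcal U^\dagger\big(\Pi-\dot\lambda X\big)\mathcal U=-\mathcal U^\dagger\big(\ddot\lambda X+\dot\lambda^2\partial_\lambda X\big)\mathcal U=O(\tau^{-2}).$$

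Integration gives $\mathcal U(\tau)\Pi(0)\,\mathcal U(\tau)^\dagger=\Pi(1,\tau)+O(1/\tau)$. The initial state is a linear combination of the projectors $\Pi(0)$ with coefficients $p_n$, and Eq. (5) follows.
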